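# Finitely many thresholds for lattice Schrödinger operators with a periodic long-range condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Mandich proved a limiting absorption principle on certain energy bands for lattice Schrödinger operators whose potential satisfies $n_j(V(n+\kappa_je_j)-V(n))=O(|n|^{-\epsilon})$. In dimension two we prove it, under a weaker hypothesis and for every $\kappa$, outside a finite set of energies. This establishes their conjecture that there is no singular continuous spectrum. In every dimension $d\ge3$ we show that the corresponding statement is false: the limiting absorption principle can fail throughout an interval. It becomes true in all dimensions when $n_j$ is replaced by $|n|$.

## 1. Results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a function $b$ on $\mathbb T^d$, let $b(P)$ be the Fourier multiplier with $b(P)e^{i\xi\cdot n}=b(\xi)e^{i\xi\cdot n}$. We study
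$$H=H_0+V,\qquad H_0=h(P),\qquad\text{on }\ell^2(\mathbb Z^d),$$
where $h$ is a real trigonometric polynomial and **$V$ is real and tends to $0$ at infinity**. The standard Laplacian $\Delta$ has $h=\sum\cos\xi_j$. The Molchanov–Vainberg Laplacian $D$ has $h=\prod\cos\xi_j$.

Fix positive integers $\kappa_1,\dots,\kappa_d$; we write $\kappa=2$, for example, when all of them equal $2$. Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing. We consider the coordinatewise and radial conditions
$$|V(n+\kappa_je_j)-V(n)|\le g(|n|)/\langle n_j\rangle\quad(1\le j\le d),\tag{C}$$
$$|V(n+\kappa_je_j)-V(n)|\le g(|n|)/\langle n\rangle\quad(1\le j\le d),\tag{R}$$
and the decay conditions
$$\text{(D0)}\ \int_1^\infty g(r)\frac{dr}r<\infty,\qquad\qquad \text{(D1)}\ \int_1^\infty g(r)\log r\,\frac{dr}r<\infty .$$

Put $S_u(L)=\sum_{|n|\le L}|u(n)|^2$. The Agmon–Hörmander spaces [AH] have norms
$$\|F\|_{\mathcal B}=\sum_{L=1,2,4,\dots}L^{1/2}\|F\|_{\ell^2(\Omega_L)},\qquad \|u\|_{\mathcal B^*}^2=\sup_{L\ge1}S_u(L)/L,$$
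where $\Omega_1=\{|n|\le1\}$ and $\Omega_L=\{L/2<|n|\le L\}$ for $L\ge2$.

Call $E\in\mathbb R$ **regular** if it has an open neighbourhood $J$ with the following two properties.

1. $H$ has finitely many eigenvalues in $J$, counted with multiplicity.
2. For each compact interval $I\subset J\setminus\sigma_{\rm p}(H)$, the operators $(H-z)^{-1}:\mathcal B\to\mathcal B^*$ are uniformly bounded for $\operatorname{Re}z\in I$, $\operatorname{Im}z\ne0$. They extend weak-* continuously to $I$ from either half-plane.

Regularity implies $\sigma_{\rm sc}(H)\cap J=\emptyset$. It also implies the corresponding uniform bounds on $\langle n\rangle^{-s}(H-z)^{-1}\langle n\rangle^{-s}$ for all $s>1/2$.

Write
$$v=\nabla h,\qquad \Sigma_E=\{h=E\},\qquad k(\xi)=(\kappa_1\xi_1,\dots,\kappa_d\xi_d)\in\mathbb T^d .$$
A function of $\xi$ is *periodic* if it depends only on $k(\xi)$. A *field* is a smooth periodic map $f:\mathbb T^d\to\mathbb R^d$. It is an *escape field* at $E$ if $f\cdot v>0$ on $\Sigma_E$. It is *separable* if each $f_j$ depends only on $\xi_j$.

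### Previous results

The case of $\Delta$ with $\kappa=1$ goes back to Boutet de Monvel and Sahbani [BS].

Golénia and Mandich [GM1, Theorem 1.1] treat $\Delta$ and $D$, assuming $V=O(|n|^{-\epsilon})$ and (C) with $g=O(r^{-\epsilon})$. They prove property 1 and the weighted resolvent bounds at the energies where one of $\pm(\sin\kappa_j\xi_j)_j$ is an escape field. They also give a Besov-space version under (R) and (D0), on the same bands. For $\Delta$ and $\kappa=2$ these bands are $d-1<|E|<d$.

The sequels [GM2] and [M] allow $g=\log^{-q}$ with $q>2$, and use linear combinations of conjugate operators. All of these correspond to separable fields. One further band is proved rigorously, namely $2/3<|E|<1$ for $\Delta$ with $d=\kappa=2$. Other bands are observed numerically. Both papers find infinitely many energies where their method fails; for $\Delta$ with $d=\kappa=2$ these include all $2/m$, $m\ge1$. Both conjecture that the singular continuous spectrum is empty when $d=2$.

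### New results

**Theorem 1.** Let $d=2$. For every $h$ and $\kappa$ there is a finite set $\mathcal E$, independent of $V$, such that under (C) and (D1) every $E\notin\mathcal E$ is regular. In particular $\sigma_{\rm sc}(H)=\emptyset$. For $\Delta$ and $\kappa=2$ one can take
$$\mathcal E=\{0,\pm\tfrac14,\pm\tfrac13,\pm\tfrac12,\pm\tfrac23,\pm1,\pm2\}.$$

**Theorem 2.** Let $d$, $h$ and $\kappa$ be arbitrary, and assume (D0).

(i) The set
$$\mathcal T=\big\{E:\ 0\in\operatorname{conv}\{v(\xi):\xi\in\Sigma_E,\ k(\xi)=p\}\text{ for some }p\in\mathbb T^d\big\}$$
is finite. Under (R), every $E\notin\mathcal T$ is regular, and $\sigma_{\rm sc}(H)=\emptyset$.

(ii) Under (C), every energy with a separable escape field is regular. For $\Delta$, $\kappa=2$ and $d\ge2$, this includes all $E$ with $d-2<|E|<d$ and $|E|\notin\{d-2+2/m:m\ge2\}$.

**Theorem 3.** Let $d\ge3$, $H_0=\Delta$, $\kappa=6$ and $0<\epsilon<1/4$. There are $s>1/2$ and a potential $V=O(\langle n\rangle^{-\epsilon})$ satisfying (C) with $g(r)=\langle r\rangle^{-\epsilon}$ such that
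$$\sup_{0<y<1}\|\langle n\rangle^{-s}(H-E-iy)^{-1}\langle n\rangle^{-s}\|=\infty$$
for a dense set of $E\in(d-\frac72,d-\frac52)$. No energy in this interval is regular.

Theorem 1 proves the conjecture above for both Laplacians. Theorem 2(ii) contains [GM1, Theorem 1.1] in every dimension. Theorem 3 shows that Theorem 1 does not extend to any $d\ge3$, even under the original hypotheses of [GM1]. We do not decide whether singular continuous spectrum can occur under (C) when $d\ge3$.

The positive results use bounded commutator multipliers, in the tradition of Lavine [L] and Gérard [G]. The use of stratifications to control thresholds follows Gérard and Nier [GN]. The main new point is that nonseparable fields can be used under (C) when $d=2$. They produce large errors near the coordinate axes, which we control by showing that the relevant waves cross the axes quickly (Lemma 7).

## 2. Escape fields

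When $d=2$, let $j'$ denote the index other than $j$, and define the compact sets
$$Z_j=\{k_j(\xi):\ \xi,\xi'\in\Sigma_E,\ k(\xi)=k(\xi'),\ v_{j'}(\xi)v_{j'}(\xi')\le0\}\subset\mathbb T .$$
Here $\xi=\xi'$ is allowed. A field is *adapted* if, for $j=1,2$, we have $\partial_{\xi_{j'}}f_j=0$ whenever $k_j(\xi)$ lies in some neighbourhood of $Z_j$. Separable fields are adapted.

Sections 3–5 prove the following criterion.

**Proposition 4.** $E$ is regular in each of these cases:

- (I) (R) and (D0) hold, and there is an escape field at $E$;
- (II) (C) and (D0) hold, and there is a separable escape field at $E$;
- (III) $d=2$, (C) and (D1) hold, and there is an adapted escape field at $E$.

In this section we deduce Theorems 1 and 2 from it. Regard $\mathbb T^d$ as a product of circles in $\mathbb R^{2d}$. We use three standard facts [BCR, Chapter 2]:

- Projections of semialgebraic sets are semialgebraic.
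- A semialgebraic set is a finite union of connected smooth submanifolds.
- The finite fibres of a semialgebraic map have bounded cardinality.

Let $\mathcal T_N$ be the set of $E$ for which there are $\xi^1,\dots,\xi^N\in\Sigma_E$ and weights $t_a\ge0$ with $\sum t_a=1$ such that
$$\sum_{a:\ k_j(\xi^a)=s}t_av_j(\xi^a)=0\qquad\text{for all }j\text{ and all }s\in\mathbb T.\tag{2.1}$$

**Lemma 5.** Each $\mathcal T_N$ is finite.

*Proof.* Split the set of all such data $(E,\xi^a,t_a)$ according to which equalities $k_j(\xi^a)=k_j(\xi^b)$ hold. Each of the finitely many pieces is semialgebraic, hence a finite union of connected manifolds. Along a smooth path in one of them, $\dot\xi^a_j=\dot\xi_j^b$ whenever $k_j(\xi^a)=k_j(\xi^b)$. Since $\dot E=v(\xi^a)\cdot\dot\xi^a$ for each $a$, equation (2.1) gives
$$\dot E=\sum_j\sum_at_av_j(\xi^a)\dot\xi_j^a=0 .$$
So $E$ is constant on each manifold. ∎

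*Proof of Theorem 2(i).* By Carathéodory's theorem $\mathcal T\subset\mathcal T_{d+1}$, so $\mathcal T$ is finite. Let $E\notin\mathcal T$. For each $p$ there is a vector $\omega_p$ with $\omega_p\cdot v>0$ on $\Sigma_E\cap k^{-1}(p)$. By compactness the same vector works for nearby $p$. A partition of unity in $p$ gives an escape field, and case (I) applies. ∎

**Lemma 6.** If $d=2$, all but finitely many energies have an adapted escape field.

*Proof.* Let $E\notin\mathcal T$, and let $f^*$ be an escape field. If $h$ depends only on $\xi_1$, then $(f_1^*(\xi_1,0),0)$ is a separable escape field, and similarly for $\xi_2$. So assume that $h$ depends on both variables. Then $h$ is constant on only finitely many circles $\{\xi_j=\text{const}\}$. We exclude the corresponding energies.

We first show that $Z_j$ is finite. Along a smooth path of pairs $(\xi,\xi')$ as in the definition of $Z_j$, the vector $\dot\xi=\dot\xi'$ is orthogonal to $v(\xi)$ and $v(\xi')$. Some convex combination $\omega$ of these two velocities has $\omega_{j'}=0$. Since $E\notin\mathcal T$, we have $\omega_j\ne0$, and so $\dot\xi_j=0$. The set of pairs is semialgebraic, so $Z_j$ is finite.

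It follows that
$$X=\{\xi\in\Sigma_E:\ k_1(\xi)\in Z_1\text{ or }k_2(\xi)\in Z_2\}$$
is finite. These sets form a semialgebraic family in $E$, so $|X|\le N$ with $N$ independent of $E$. We also exclude $E\in\mathcal T_N$.

The vectors $((f\cdot v)(\xi))_{\xi\in X}$, with $f$ separable, form a subspace of $\mathbb R^X$. If this subspace missed the open positive orthant, it would be orthogonal to a probability vector, which would then satisfy (2.1). So there is a separable field $\tilde f$ with $\tilde f\cdot v>0$ on $X$.

The compact set $k(\Sigma_E\cap\{\tilde f\cdot v\le0\})$ is disjoint from $(Z_1\times\mathbb T)\cup(\mathbb T\times Z_2)$. Choose a smooth $\chi:\mathbb T^2\to[0,1]$ that vanishes on the first set and equals $1$ near the second. Then $(\chi\circ k)\tilde f+(1-\chi\circ k)f^*$ is an adapted escape field. ∎

With case (III), this proves the general assertion of Theorem 1. The general assertion of Theorem 2(ii) is case (II).

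### The explicit statements for $\Delta$ and $\kappa=2$

Translation by $(\pi,\dots,\pi)$ preserves $k$ and changes the sign of $h$, so we may take $E>0$. Let $\varphi$ be odd and Lipschitz on $[-1,1]$, with $\varphi(1)=0$. Then $f_j=-\varphi(\cos\xi_j)/\sin\xi_j$ extends to a continuous $\pi$-periodic function, and
$$f\cdot v=\sum_j\varphi(\cos\xi_j).$$
Mollifying $f$ preserves strict positivity on compact sets.

*Theorem 2(ii).* Let $e=E-d+2\in(0,2)$ with $2\notin e\mathbb Z$, and choose $r\in(0,e)$ with $r\equiv2\pmod e$. Put
$$\mathcal N(t)=\max\Big(\frac tr,\frac{-t}{e-r}\Big),\qquad p(t)=\min_{m\in\mathbb Z}\mathcal N(t-me).$$
This is Gomory's mixed-integer function [GJ]. It is $e$-periodic and subadditive, and it satisfies $p(0)=0$ and $p(t)+p(2-t)=1$. Hence $\varphi(c)=2p(1-c)-(1-c)$ is odd and vanishes at $1$. On $\Sigma_E$ we have $\sum(1-\cos\xi_j)=2-e$, so
$$\sum\varphi(\cos\xi_j)\ge2p(2-e)-(2-e)=e>0 .\qquad∎$$

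*The set $\mathcal E$ in Theorem 1.* The range $1<E<2$ was just treated, and $\Sigma_E$ is empty for $E>2$. Let $0<E<1$ with $E\notin\mathcal E$.

Distinct points of $\Sigma_E$ with the same $k$ differ in exactly one coordinate, and their cosines are $(0,E)$ or $(E,0)$. It follows that $E\notin\mathcal T$, and that $k_j(\xi)\in Z_j$ forces $|\cos\xi_j|\in\{E,1-E\}$. Up to order, the points of $X$ therefore have cosines
$$(E,0),\quad(E-1,1),\quad(1-E,2E-1),\quad\text{or, if }E<\tfrac12,\quad(-E,2E).$$
The numbers $E$, $1-E$, $|2E-1|$ and, if $E<\frac12$, $2E$ are distinct points of $(0,1)$. So we can prescribe $\varphi(E)=\varphi(E-1)=1$, $\varphi(2E-1)=2$ and, if $E<\frac12$, $\varphi(2E)=2$. This gives a separable field with $f\cdot v>0$ on $X$, and the last paragraph of the proof of Lemma 6 applies. ∎

**Remark (separable fields cannot prove Theorem 1).** Take $\Delta$, $d=2$ and $\kappa_1=\kappa_2=\kappa$. There is no separable escape field at $E\in(0,2)$ if
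$$\arccos(E-1)-\arccos(E/2)\ge2\pi/\kappa .$$
Indeed, by symmetry suppose $\max|f_1|\ge\max|f_2|$. On the part of $\Sigma_E$ where $\cos\xi_1\le E/2$ we have $|v_2|\le|v_1|$. There $\xi_1$ runs over a full period of $f_1$ with each sign of $v_1$. So at some point $f_1v_1=-|v_1|\max|f_1|$, and hence $f\cdot v\le0$. These energies contain an interval when $\kappa\ge5$, and they exhaust $(0,2)$ as $\kappa\to\infty$.

## 3. An elementary calculus

Replacing $g$ by $r^{-1}\int_0^rg$ preserves our hypotheses. So we assume that $rg(r)$ is nondecreasing. In particular $g(r)\ge c/\langle r\rangle$. Sums over $L$ are over powers of $2$. Thus (D0) says $\sum g(L)<\infty$, and (D1) says $\sum g(L)\log L<\infty$.

For $R\ge1$ put $\rho(x)=(R^2+|x|^2)^{1/2}$. Constants never depend on $R$ or $L$.

A *weight* is a positive function with $w(x+y)\le C\langle y\rangle^Cw(x)$. Examples are $g=g(|x|)$, $\rho$, $\langle x_j\rangle$, and their real powers, sums and products. For a matrix $T$, write $T=O(w)$ if
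$$|T(n,n+m)|\le C_Nw(n)\langle m\rangle^{-N}\quad\text{for every }N .$$
This property is preserved by adjoints, and $O(w)O(w')=O(ww')$. Schur's test gives
$$\|Tu\|\le C\|wu\|,\qquad|\langle u',Tu\rangle|\le C\|w^{1/2}u'\|\,\|w^{1/2}u\| .$$
Operators that are $O(1)$ are bounded on $\mathcal B^*$, because translation by $m$ has norm at most $C\langle m\rangle^{1/2}$ there.

For $b(x,\xi)=\sum_m\hat b(x,m)e^{im\cdot\xi}$, let $\operatorname{Op}(b)$ be the matrix whose $(n,n+m)$ entry is $\hat b(n,m)$. Write $b\in S(w)$ if $|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}w\rho^{-|\alpha|}$ for all $\alpha,\beta$. For $b\in S(w)$ and $b'\in S(w')$, Taylor's formula in $x$ gives
$$\begin{gathered}\operatorname{Op}(b)=O(w),\qquad\operatorname{Op}(b)^*=\operatorname{Op}(\bar b)+O(w/\rho),\\ \operatorname{Op}(b)\operatorname{Op}(b')=\operatorname{Op}(bb'-i\partial_\xi b\cdot\partial_xb')+O(ww'/\rho^2).\end{gathered}\tag{3.1}$$

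Suppose that $b$ is periodic in $\xi$ and that $|\partial_\xi^\beta\partial_{\xi_j}b|\le C_\beta w_j$, where each $w_j$ is a weight or zero. Under (C),
$$[V,\operatorname{Op}(b)]=O\Big(g\sum_jw_j/\langle n_j\rangle\Big).\tag{3.2}$$
To see this, note that $\hat b(n,m)=0$ unless $m\in\prod\kappa_j\mathbb Z$. For such $m$, telescoping gives
$$|V(n+m)-V(n)|\le C\langle m\rangle^Cg\sum_{j:\,m_j\ne0}\langle n_j\rangle^{-1}.$$
Also $|\hat b(n,m)|\le C_Nw_j\langle m\rangle^{-N}$ when $m_j\ne0$. Under (R), the same proof gives (3.2) with $\langle n\rangle$ in place of $\langle n_j\rangle$.

From now on $u\in\ell^2$, $z\in\mathbb C$ and $F=(H-z)u\in\mathcal B$. Inner products are antilinear in the first entry. For bounded $B$,
$$\begin{gathered}\langle u,i[H,B]u\rangle=2\operatorname{Im}z\,\langle u,Bu\rangle+i\langle F,Bu\rangle-i\langle u,BF\rangle,\\ |\operatorname{Im}z|\,\|u\|^2\le|\langle u,F\rangle|.\end{gathered}\tag{3.3}$$
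Put
$$\|u\|_R^2=\sup_{t\ge R}S_u(t)/t,\qquad M=\|u\|_R+\|F\|_{\mathcal B}.$$
Then $S_u(t)\le(R+t)M^2$ for all $t$.

Call a quantity *negligible* if for each $\varepsilon>0$ its absolute value is at most
$$\varepsilon M^2+C_\varepsilon R^{-1}\big(S_u(r_\varepsilon)+\|F\|_{\mathcal B}^2\big),$$
with $C_\varepsilon$ and $r_\varepsilon$ independent of $u$, $z$ and $R$. For dyadic $r$,
$$\sum_n\frac g\rho|u|^2\le\frac{g(0)}RS_u(r)+CM^2\sum_{L\ge r}g(L).$$
So $\sum(g/\rho)|u|^2$ is negligible under (D0). So is $\sum\rho^{-2}|u|^2$, since $\rho^{-1}\le Cg$.

## 4. The commutator with the potential

**Lemma 7 (crossing an axis).** Let $d=2$, and assume (C) and (D1). Let $\chi$ be a smooth periodic function of $\xi_j$ that vanishes when $k_j$ is near $Z_j$. There are $\eta,L_0,C>0$ such that, for $|z-E|\le\eta$ and dyadic $L\ge L_0$,
$$\sum_{L<|n_j|\le2L,\ |n_{j'}|\le2L}\frac{|\chi(P)u(n)|^2}{\langle n_{j'}\rangle}\le C\,\frac{R+L}L\,M^2\log L .$$

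*Proof.* Take $j=2$. By the definition of $Z_2$, the two compact sets $k(\Sigma_E\cap\operatorname{supp}\chi\cap\{\pm v_1\ge0\})$ are disjoint. So there is a smooth real periodic $q$ with $qv_1>0$ on $\Sigma_E\cap\operatorname{supp}\chi$. Let $\omega$ be smooth and real with zero set $\operatorname{supp}\chi$. By compactness there are $c,C_1>0$ with
$$qv_1+C_1(h-E)^2+C_1\omega^2\ge2c\quad\text{on }\mathbb T^2.\tag{4.1}$$

*Localization.* Choose $\zeta\in C_c^\infty(\{\frac12<|x_2|<3,\ |x_1|<3\})$ equal to $1$ on $\{1\le|x_2|\le2,\ |x_1|\le2\}$. Put
$$\zeta_L=\zeta(n/L),\qquad y=\zeta_L\chi(P)u,\qquad m=(R+L)^{1/2}M .$$
Then
$$(H-z)y=\zeta_L\chi(P)F+[H_0,\zeta_L]\chi(P)u+\zeta_L[V,\chi(P)]u,\qquad\omega(P)y=[\omega(P),\zeta_L]\chi(P)u .$$
By (3.2), $[V,\chi(P)]=O(g/\langle n_2\rangle)$. So the three operators acting on $u$ here are $O(L^{-1}\langle n/L\rangle^{-2})$. Moreover $\|\langle n/L\rangle^{-2}u\|\le Cm$, and
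$$\|\zeta_L\chi(P)F\|\le CL^{-1/2}\|\langle n\rangle^{1/2}F\|\le Cm/L .$$
Hence
$$\|y\|\le Cm,\qquad\|(H-z)y\|+\|\omega(P)y\|\le Cm/L,\qquad|\operatorname{Im}z|\,\|y\|^2\le Cm^2/L.\tag{4.2}$$

*A transverse multiplier.* For $K\ge1$ put
$$\lambda=(K^2+n_1^2)^{1/2},\qquad\phi=\operatorname{arsinh}(n_1/K),\qquad Q=\phi\,q(P),\qquad Y=\|\lambda^{-1/2}y\| .$$
Since $\phi'=1/\lambda$, Taylor's formula gives $i[H_0,Q]=\lambda^{-1}(qv_1)(P)+O(\lambda^{-2})$. The commutator of $\lambda^{-1/2}$ with a smooth Fourier multiplier is $O(\lambda^{-3/2})$. Both estimates are uniform in $K$. Applying (4.1) to the vector $\lambda^{-1/2}y$ gives
$$2cY^2\le\operatorname{Re}\langle y,i[H_0,Q]y\rangle+C\|\lambda^{-1/2}(H_0-E)y\|^2+C\|\omega(P)y\|^2+CK^{-1}Y^2 .$$
Fix $K$ so that the last term is at most $cY^2$.

On the supports of $y$ and $(H-z)y$ we have $|\phi|\le C\log L$. So identity (3.3) for the finitely supported vector $y$, together with (4.2), gives
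$$|\langle y,[H,Q]y\rangle|\le Cm^2L^{-1}\log L .$$
On the support of $y$ we have $g\le2g(L)$ and $\langle n_1\rangle^{-1}+\langle n_2\rangle^{-1}\le C/\lambda$. So (3.2) gives
$$|\langle y,[V,Q]y\rangle|\le Cg(L)\log L\;Y^2 .$$
Finally, $(H_0-E)y=(H-z)y+(z-E-V)y$, so
$$\|\lambda^{-1/2}(H_0-E)y\|\le Cm/L+\Big(\eta+\sup_{|n|\ge L/2}|V|\Big)Y .$$
By (D1), $g(L)\log L\to0$. For small $\eta$ and large $L$ we can therefore absorb all multiples of $Y^2$. This leaves $Y^2\le Cm^2L^{-1}\log L$, which proves the lemma because $\lambda\le K\langle n_1\rangle$. ∎

Let $f$ be the escape field in Proposition 4, and put
$$a(x,\xi)=x\cdot f(\xi)/\rho(x)\in S(1).$$

**Lemma 8.** In each of the cases (I)–(III) there is $\eta>0$ with the following property. For every $\Phi\in C^\infty(\mathbb R)$ and $B=\operatorname{Op}(\Phi(a))$, the quantity $\langle u,[V,B]u\rangle$ is negligible for $|z-E|\le\eta$.

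*Proof.* In case (I), use (3.2) with $w_j=\langle x\rangle/\rho$. In case (II), use it with $w_j=\langle x_j\rangle/\rho$. In both cases $[V,B]=O(g/\rho)$, which suffices.

In case (III), let $f_j^0(\xi_j)$ be the restriction of $f_j$ to $\xi_{j'}=0$. Since $f$ is adapted, $f_j-f_j^0$ vanishes when $k_j$ is near $Z_j$. Choose a real function $\chi_j$ as in Lemma 7 that equals $1$ near the support of $f_j-f_j^0$. We also write $\chi_j$ for $\chi_j(P)$. Define
$$b_j=\Phi(x_jf_j/\rho)-\Phi(x_jf_j^0/\rho)\quad(j=1,2),\qquad b_0=\Phi(a)-b_1-b_2,$$
and let $B_j=\operatorname{Op}(b_j)$ for $j=0,1,2$. These symbols are fixed smooth functions of $(x/\rho,\xi)$.

On $\{x_j=0\}$ the symbol $b_0$ equals $\Phi(x_{j'}f^0_{j'}/\rho)$, which is independent of $\xi_j$. So (3.2) applies with $w_j=\langle x_j\rangle/\rho$, and $[V,B_0]=O(g/\rho)$.

For $j=1,2$, the symbol $b_j$ vanishes on $\{x_j=0\}$. So it is $O(|x_j|/\rho)$ together with all its $\xi$-derivatives. By (3.1), $B_j=\chi_jB_j\chi_j+O(\rho^{-2})$. Since $[V,\chi_j]=O(g/\langle n_j\rangle)$, we obtain
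$$[V,B_j]=\chi_j[V,B_j]\chi_j+O(g/\rho).$$
Applying (3.2) to the commutator on the right gives
$$|\langle u,[V,B]u\rangle|\le C\sum_n\frac g\rho|u|^2+C\sum_{j=1,2}\sum_n\frac{g\,\langle n_j\rangle}{\rho\,\langle n_{j'}\rangle}|\chi_ju|^2 .$$

Fix a dyadic $r\ge L_0$. The terms of the last sum with $|n_j|\le\max(r,|n_{j'}|)$ contribute at most $Cr\sum(g/\rho)|u|^2$, which is negligible for fixed $r$. By Lemma 7, the other terms contribute at most
$$C\sum_{L\ge r}\frac{g(L)L}{R+L}\cdot\frac{R+L}LM^2\log L=CM^2\sum_{L\ge r}g(L)\log L .$$
By (D1), this is at most $\varepsilon M^2$ when $r$ is large. ∎

## 5. Proof of Proposition 4

**Step 1: a positive commutator.** Choose $c,C_0,\delta>0$ such that $f\cdot v+C_0(h-E)^2\ge4c$ and $\delta|v|\le c$ on $\mathbb T^d$. For real $\psi\in C_c^\infty(-\delta,\delta)$ put
$$\Phi(t)=\int_0^t\psi^2,\qquad B=\operatorname{Op}(\Phi(a)),\qquad\beta=\rho^{-1/2}\psi(a),\qquad\Psi=\operatorname{Op}(\beta).$$
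We claim that, for $|z-E|\le\eta$,
$$c\|\Psi u\|^2\le\operatorname{Re}\langle u,i[H,B]u\rangle+\text{negligible},\tag{5.1}$$
where $c$ and $\eta>0$ do not depend on $\psi$.

The symbol $p=f\cdot v+C_0(h-E)^2-a\,x\cdot v/\rho-2c$ is at least $c$ where $|a|\le\delta$. Thus $\beta\sqrt p\in S(\rho^{-1/2})$, and
$$v\cdot\partial_x\Phi(a)=2c\beta^2+(\beta\sqrt p)^2-C_0\big((h-E)\beta\big)^2 .$$
By (3.1),
$$\operatorname{Re}\langle u,i[H_0,B]u\rangle\ge2c\|\Psi u\|^2-C_0\|(H_0-E)\Psi u\|^2-C\sum\rho^{-2}|u|^2 .$$
Now write
$$(H_0-E)\Psi u=\Psi F+[H,\Psi]u-V1_{|n|\le r}\Psi u+(z-E-V1_{|n|>r})\Psi u .$$
Choose $\eta$ small and $r$ large so that the last term has squared norm at most $(c/2C_0)\|\Psi u\|^2$. The first three terms have negligible squared norms. Indeed $\|\Psi F\|^2\le CR^{-1}\|F\|^2$, and both $[H,\Psi]$ and $1_{|n|\le r}\Psi$ are $O((g/\rho)^{1/2})$ by (3.1) and (3.2). Lemma 8 now gives (5.1).

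**Step 2: the basic estimate.** Fix $\theta\in(0,1)$ such that $|a|\le\delta/2$ for $|x|\le\theta R$. Take $\psi=1$ on $[-\delta/2,\delta/2]$. Then $\Psi u=\rho^{-1/2}u$ on $\{|n|\le\theta R\}$. By (5.1) and (3.3),
$$S_u(\theta R)/R\le C\|F\|_{\mathcal B}\|u\|_{\mathcal B^*}+\text{negligible}.$$
Given $T\ge1$, take the supremum over $R\ge T/\theta$ and use $\|u\|_R\le\|u\|_T<\infty$. Absorbing the small multiple of $\|u\|_T^2$, we find fixed $C$ and $r$ such that
$$\|u\|_T^2\le C\big(\|F\|_{\mathcal B}\|u\|_{\mathcal B^*}+\|F\|_{\mathcal B}^2+T^{-1}S_u(r)\big)\qquad(T\ge1).\tag{5.2}$$

**Step 3: eigenvalues and resolvent bounds.** Let $J=(E-\eta/2,E+\eta/2)$. For an eigenvector with eigenvalue in $J$, (5.2) gives $S_u(T)\le CS_u(r)$ for all $T$. Hence $\|u\|^2\le CS_u(r)$. By Bessel's inequality, an orthonormal family of such vectors has at most $C\,\#\{|n|\le r\}$ members. This is property 1.

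Suppose the uniform bound fails over a compact interval $I\subset J\setminus\sigma_{\rm p}(H)$. Then there are $z_m$ with $\operatorname{Re}z_m\in I$, and $u_m\in\ell^2$, such that $\|u_m\|_{\mathcal B^*}=1$ and $\|(H-z_m)u_m\|_{\mathcal B}\to0$. By (3.3), $\operatorname{Im}z_m\to0$. Along a subsequence, $z_m\to\lambda\in I$ and $u_m\to u$ pointwise, with $(H-\lambda)u=0$.

Estimate (5.2) with $T=1$ gives $S_u(r)\ge1/C$. For general $T$ it gives $S_u(T)\le CS_u(r)$. So $u$ is a nonzero eigenvector in $\ell^2$, which is a contradiction.

**Step 4: boundary values.** Let $\lambda\in J\setminus\sigma_{\rm p}(H)$, and let $F_\pm$ be finitely supported. Let $u_\pm\in\mathcal B^*$ be any pointwise subsequential limits of $(H-z)^{-1}F_\pm$ as $z\to\lambda$ with $\pm\operatorname{Im}z>0$. We show that
$$\langle F_-,u_+\rangle=\langle u_-,F_+\rangle.\tag{5.3}$$
With one $u_-$ fixed, this proves that $\langle F_-,(H-z)^{-1}F_+\rangle$ converges as $z\to\lambda$ in the upper half-plane. Property 2 then follows by density in $\mathcal B$ and by taking adjoints.

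For small $\tau>0$ choose $\psi_+\in C_c^\infty(-\delta,\tau)$ and $\psi_-\in C_c^\infty(-\tau,\delta)$, with values in $[0,1]$, such that $\psi_++\psi_-=1$ on $[-\delta/2,\delta/2]$. Define $\Phi_\pm$, $B_\pm$ and $\Psi_\pm$ as in Step 1.

Since $\pm\Phi_\pm\le\tau$, the symbol $2\tau\mp\Phi_\pm(a)$ is the square of a real symbol in $S(1)$. By (3.1), $\pm\operatorname{Re}B_\pm\le2\tau+C_\tau/R$. Since $\Phi_\pm(0)=0$, we also have $B_\pm=O(\langle n\rangle/R)$.

Apply (5.1) and (3.3) to $u=(H-z)^{-1}F_\pm$. By Step 3, both $M$ and $|\operatorname{Im}z|\,\|u\|^2$ are bounded. The terms $\langle F_\pm,B_\pm u\rangle$ and $\langle u,B_\pm F_\pm\rangle$ are $O(1/R)$. Letting $z\to\lambda$, using Fatou's lemma, and then letting $R\to\infty$, we obtain
$$\limsup_{R\to\infty}\|\Psi_\pm u_\pm\|^2\le C\tau,\tag{5.4}$$
with $C$ independent of $\tau$.

Choose $\zeta\in C_c^\infty(\{|x|<\theta\})$ equal to $1$ near $0$, and put $G=[H_0,\zeta(n/R)]\rho^{1/2}=O(\rho^{-1/2})$. For large $R$,
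$$\langle F_-,u_+\rangle-\langle u_-,F_+\rangle=\langle u_-,[H_0,\zeta(n/R)]u_+\rangle=\langle u_-,G(\Psi_++\Psi_-)u_+\rangle .$$
By (3.1), $G\Psi_-=\Psi_-^*G+O(\rho^{-2})$. Also $\sum\rho^{-2}|u_\pm|^2=O(1/R)$. So the last expression is bounded by
$$\|G^*u_-\|\,\|\Psi_+u_+\|+\|\Psi_-u_-\|\,\|Gu_+\|+C_\tau/R .$$
The matrix $G$ is supported in $\{|n|\le R\}^2$, so $\|G^*u_-\|$ and $\|Gu_+\|$ are bounded independently of $R$ and $\tau$. By (5.4), the two sides of (5.3) differ by at most $C\sqrt\tau$. Let $\tau\to0$. ∎

This completes the proofs of Theorems 1 and 2.

## 6. Proof of Theorem 3

We construct a beam that runs around a closed polygon, reflecting alternately from the planes $x_1=0$ and $x_2=0$. Condition (C) allows a weak potential to oscillate arbitrarily near these planes. We use such a potential to couple the beam to a large wave bound to the plane, and this produces total reflection. The bound wave is a domain-wall mode of the kind found by Jackiw and Rebbi [JR].

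Auxiliary symbols are chosen afresh in this section. Until the last step $d=3$, so $v(\xi)=-(\sin\xi_1,\sin\xi_2,\sin\xi_3)$.

### Step 1: a closed polygon

Let $E=\cos\vartheta$ and $\Gamma=\vartheta+\{\pi/3,\pi,5\pi/3\}$. Assume that

- $|E|<1/2$;
- $\cos\vartheta$ and $\sqrt3\sin\vartheta$ are rational;
- $2E\ne\cos\zeta+\cos\zeta'$ for all $\zeta,\zeta'\in\Gamma$.

Rational points are dense on the ellipse $X^2+Y^2/3=1$, and the third condition excludes only finitely many $\vartheta$. So these energies form a countable dense set $\mathcal D\subset(-\frac12,\frac12)$. Fix $E\in\mathcal D$. Constants may now depend on $E$.

The weights $t_\zeta=(1+2E\cos\zeta)/3$, for $\zeta\in\Gamma$, are positive and rational. They sum to $1$, and $\sum t_\zeta e^{i\zeta}=E$. Hence there are an even $N>0$ and $\zeta_1,\dots,\zeta_N\in\Gamma$ with
$$\sum_{l=1}^N(E-e^{i\zeta_l})=0 .$$
Take the least such even $N$, and read indices modulo $N$. The numbers $\delta_l=E-\cos\zeta_l$ are rational and sum to zero. They satisfy $0<|\delta_l|<2$ and $\delta_l+\delta_m\ne0$ for all $l,m$.

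Order them by adding a negative term when the current partial sum is nonnegative, and a positive term otherwise. All partial sums then lie in $[E-1,E+1)$. So there is a transcendental number $y_0$ such that all $y_l=y_0+\delta_1+\dots+\delta_l$ lie in $(-1,1)$.

Put $s_l=(1-y_l^2)^{1/2}$ and $z_l=-\sum_{m=1}^l\sin\zeta_m$. Define vertices $p_l$ and momenta $\xi^l$, with $\xi^l_3=\zeta_l$, as follows.

| | $p_l$ | $(\cos\xi^l_1,\cos\xi^l_2)$ | $(v_1,v_2)(\xi^l)$ |
|---|---|---|---|
| $l$ even | $(0,s_l,z_l)$ | $(-y_{l-1},y_l)$ | $(-s_{l-1},s_l)$ |
| $l$ odd | $(s_l,0,z_l)$ | $(y_l,-y_{l-1})$ | $(s_l,-s_{l-1})$ |

Then $h(\xi^l)=E$ and $v(\xi^l)=p_l-p_{l-1}$.

The vertices are distinct. Indeed, if $p_l=p_m$ with $0<m-l<N$, then $m-l$ is even, $z_l=z_m$ and $y_l=\pm y_m$. Transcendence excludes the minus sign, and the plus sign contradicts the minimality of $N$. The interiors of the edges lie in $\{x_1,x_2>0\}$, so each vertex lies on only its two adjacent edges.

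### Step 2: nonresonance

We describe even vertices. At odd vertices, interchange the first two coordinates throughout.

Put $\xi=\xi^l$, $\xi'=\xi^{l+1}$ and $Q=(\pi,\pi,0)$. Note that $\xi_2'=\xi_2+\pi$. Let
$$\eta=(\arccos(-y_l),\ \xi_2,\ \vartheta),\qquad\nu=v_1(\eta).$$
Then $h(\eta)=h(\eta+Q)=E$ and $v_1(\eta+Q)=-\nu$.

We claim that $h\ne E$ at $\xi+Q$, at $\xi'+Q$, at the points
$$2\eta-\xi,\quad2\eta-\xi',\quad2\xi-\eta,\quad2\xi'-\eta,\quad\xi+\xi'-\eta,\quad\eta\pm(\xi-\xi'),\tag{6.1}$$
and at the translates by $Q$ of the points (6.1).

For the first two points, $h-E$ equals $-2\delta_l$ and $-2\delta_{l+1}$, which are nonzero.

For the others, let $\mathbb K=\overline{\mathbb Q}(y_0,s_{l-1},s_{l+1})$. As a polynomial in $y_0$, $s_l^2$ has a simple zero where $y_l=1$, and $s_{l\pm1}^2$ do not vanish there. Thus none of
$$s_l^2,\quad s_l^2s_{l-1}^2,\quad s_l^2s_{l+1}^2,\quad s_l^2s_{l-1}^2s_{l+1}^2$$
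is a square in $\overline{\mathbb Q}(y_0)$. It follows that $s_l\notin\mathbb K$.

At each point in question, the second cosine is $\pm y_l$ and the third is algebraic. The first cosine is
$$\pm(\cos m\eta_1\cos\mu-\sin m\eta_1\sin\mu),$$
where $m\in\{\pm1,2\}$ and, up to sign, $\mu\in\{\xi_1,\xi_1',2\xi_1,2\xi_1',\xi_1\pm\xi_1'\}$. Here $\cos m\eta_1$, $\cos\mu$ and $\sin\mu$ lie in $\mathbb K$, while $\sin m\eta_1\in s_l\mathbb K^\times$. Also $\sin\mu\ne0$, because $y_{l\pm1}\notin\{0,\pm1\}$ and $y_{l+1}\ne\pm y_{l-1}$. So the value of $h$ is not in $\mathbb K$, which proves the claim.

### Step 3: the beam and the potential

Fix $\epsilon<\epsilon'<1/4$. For large $R$ put $w=R^{1/2}$ and $\gamma=R^{-\epsilon'}$. Let $\theta$ be a smooth real function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\phi(t)=\langle t\rangle^{-4}$.

Choose real cutoffs $\chi_l\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $p_l$. Take their supports disjoint, and so small that $\operatorname{supp}\chi_l$ meets only the two edges at $p_l$ and only one of the two planes.

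Choose a nonzero real $\beta\in C_c^\infty(\mathbb R^2)$ supported sufficiently close to $(1,0)$. Define $A_l$ on $\mathbb R^3$ by
$$A_l\big(\lambda p_l+\tau e_3+t\,v(\xi^l)\big)=\beta(\lambda,\tau).$$
Then $v(\xi^l)\cdot\nabla A_l=0$. Since $p_{l+1}=p_l+v(\xi^{l+1})$, we have $A_l=A_{l+1}$ on the plane spanned by $p_l$ and $e_3$. With $\alpha_l=(s_{l-1}s_l)^{-1/2}$, put
$$u^{\rm b}(n)=\theta(n_1/w)\,\theta(n_2/w)\sum_l\alpha_lA_l(n/R)e^{i\xi^l\cdot n}.$$
On the support of $u^{\rm b}$, the point $n/R$ lies in a thin neighbourhood of the polygon. Part of each edge carries only one beam, so $\|u^{\rm b}\|\ge cR^{3/2}$.

At an even vertex $p_l$, set
$$t=n_1/w,\qquad\chi=\chi_l(n/R),\qquad A=A_l(0,n_2/R,n_3/R),\qquad\sigma=(-1)^{n_1+n_2},$$
$$u_0=(1+i\sigma)e^{i\eta\cdot n},\qquad U=\alpha_le^{i\xi\cdot n}+\alpha_{l+1}e^{i\xi'\cdot n},$$
$$Y=-i\big(v_1(\xi)\alpha_le^{i\xi\cdot n}+v_1(\xi')\alpha_{l+1}e^{i\xi'\cdot n}\big).$$
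By the choice of $\beta$, we have $\chi=1$ wherever $A\ne0$ and $|n_1|\le cR$. With $\theta$ and $\phi$ evaluated at $t$, define
$$u_l^{\rm g}=\gamma^{-1}\chi A\phi\,u_0,\qquad W_l^0=\frac\nu w\,\chi\,\frac{\phi'}\phi\,\sigma,\qquad W_l^1=-\frac\gamma w\,\chi\,\frac{\theta'}\phi\operatorname{Re}(Y\bar u_0).$$

Let $W=\sum_l(W_l^0+W_l^1)$, summed over all vertices. It is real and supported in $\{cR\le|n|\le CR\}$. Moreover
$$|W(n)|+\sum_j\langle n_j\rangle\,|W(n+6e_j)-W(n)|\le C\gamma.\tag{6.2}$$
To check this near an even vertex, note first that $|W|\le C/w\le C\gamma$. The factors $\sigma$ and $Y\bar u_0$ have period $6$ in $n_2$ and $n_3$, so the differences for $j=2,3$ are $O(w^{-1}R^{-1})$. For $j=1$, the difference of $W_l^0$ is $O(w^{-2}\langle t\rangle^{-2}+w^{-1}R^{-1})$. Finally, $W_l^1$ is $O(\gamma/w)$ and is supported in $\{0\le n_1\le w\}$.

### Step 4: the quasimode

For a smooth amplitude $b$, Taylor's formula gives
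$$(\Delta-E)(be^{i\mu\cdot n})=e^{i\mu\cdot n}\big[(h(\mu)-E)b-iv(\mu)\cdot\nabla b\big]+O\Big(\sup_{|x-n|\le1}|\nabla^2b(x)|\Big).\tag{6.3}$$
In particular $(\Delta-E)u^{\rm b}=O(R^{-2})$ outside the layers $-1\le n_j\le w+1$, $j=1,2$.

Near an even vertex, write $\equiv$ for equality up to $O(\gamma^{-1}R^{-1}\langle t\rangle^{-1})$. In the layer, $A_l(n/R)$ and $A_{l+1}(n/R)$ both equal $A+O(w/R)$. We also have $w^2=R$, $|u_0|^2=2$ and $-i(1-i\sigma)=-\sigma(1+i\sigma)$. With (6.3), these give
$$\begin{aligned}
(\Delta-E)u^{\rm b}&\equiv w^{-1}\theta'A\,Y,\\
(\Delta-E)u_l^{\rm g}&\equiv-\gamma^{-1}w^{-1}\nu\chi A\phi'\sigma u_0\equiv-W_l^0u_l^{\rm g},\\
W_l^1u_l^{\rm g}&=-w^{-1}\theta'A\,\big(Y+\tfrac12\bar Yu_0^2\big),\\
W_l^1u^{\rm b}&\equiv-\frac\gamma{2w}\frac{\theta\theta'}\phi A\,\big(YU\bar u_0+\bar YUu_0\big),\\
W_l^0u^{\rm b}&=w^{-1}\nu\chi\,(\phi'/\phi)\,\sigma u^{\rm b}.
\end{aligned}$$
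When these terms are added to form $(\Delta+W-E)(u^{\rm b}+u_l^{\rm g})$, the terms $\pm w^{-1}\theta'AY$ cancel, and so do the terms $\pm W_l^0u_l^{\rm g}$. The constant term of $\bar YU$ also vanishes:
$$i\big(v_1(\xi)\alpha_l^2+v_1(\xi')\alpha_{l+1}^2\big)=i(-1/s_l+1/s_l)=0 .$$

Therefore, near this vertex,
$$(\Delta+W-E)(u^{\rm b}+u_l^{\rm g})\equiv\sum_\mu b_\mu e^{i\mu\cdot n}.$$
The sum is finite, and every $\mu$ is one of the frequencies in the claim of Step 2, so $h(\mu)\neq E$. The amplitudes are smooth, are supported in $\operatorname{supp}\chi$, and satisfy
$$|b_\mu|\le Cw^{-1}\langle t\rangle^{-1},\qquad|\nabla b_\mu|+|\nabla^2b_\mu|\le CR^{-1}\langle t\rangle^{-1}.$$
Put $u_l^{\rm c}=-\sum_\mu(h(\mu)-E)^{-1}b_\mu e^{i\mu\cdot n}$. By (6.3) and $|W|\le C/w$, adding $u_l^{\rm c}$ cancels the sum up to $\equiv$.

Let $u=u^{\rm b}+\sum_l(u_l^{\rm g}+u_l^{\rm c})$. The $\ell^2$ norm of $\langle t\rangle^{-1}$ on $\{|n|\le CR\}$ is $O(R^{5/4})$. So the added terms have norm $O(\gamma^{-1}R^{5/4})=o(R^{3/2})$, and the total error has norm $O(\gamma^{-1}R^{1/4})$. Thus $u\ne0$ is supported in $\{cR\le|n|\le CR\}$, and
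$$\|(\Delta+W-E)u\|\le CR^{-5/4+\epsilon'}\|u\|.\tag{6.4}$$

### Step 5: conclusion

If $d>3$, multiply $u$ by $\prod_{j>3}\omega(n_j/R)$ with $0\ne\omega\in C_c^\infty(\mathbb R)$. Multiply $W$ by a real cutoff of the same form that equals $1$ on the support of this product. By (6.3), the bounds (6.2) and (6.4) persist, with $E$ replaced by $E+d-3$.

List the energies of $\mathcal D+d-3$ in a sequence $(E_m)$ in which each occurs infinitely often. Construct $u_m$ and $W_m$ at energy $E_m$ and scale $R_m$. Choose $R_m\to\infty$ so fast that the supporting annuli are far apart and the left side of (6.2) is at most $\langle n\rangle^{-\epsilon}$. This is possible because $\epsilon'>\epsilon$. Then $V=\sum W_m$ satisfies the hypotheses of Theorem 3, and $Vu_m=W_mu_m$.

Choose $s$ with $1<2s<5/4-\epsilon'$. Suppose the supremum in Theorem 3 were finite at some $E\in\mathcal D+d-3$. Letting $y\to0$, we would get
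$$\|\langle n\rangle^{-s}u\|\le C\|\langle n\rangle^s(H-E)u\|$$
for all finitely supported $u$. Apply this to the $u_m$ with $E_m=E$. By (6.4), $1\le C_ER_m^{2s-5/4+\epsilon'}\to0$, which is a contradiction.

Finally, a regular energy in $(d-\frac72,d-\frac52)$ would make the supremum finite on some subinterval. This is impossible because $\mathcal D+d-3$ is dense there. ∎
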